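\documentclass[aps,onecolumn,amsmath,amssymb]{revtex4-2}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\p{\partial}
\def\la{\langle}
\def\ra{\rangle}
\def\cE{\mathcal E}
\def\cK{\mathcal K}
\def\cA{\mathcal A}
\def\cC{\mathcal C}
\def\cR{\mathcal R}

\begin{document}

\title{On the Slowing Down of a Chain among Other Chains.\\
Rouse's Scaling from Unscreened Hydrodynamics in (Ideal) Polymer Solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gaussian chains that interact only through the liquid are treated at finite concentration, with no preaveraging and no assumed screening. For overlapping chains of $n$ beads at bead concentration $c$, it is proved that the diffusion coefficient is at most of order $1/(cn)$, the relaxation time at least of order $cn^2$, and the viscosity at least of order $c^2n$. Each bound is sharp up to an arbitrarily small power of $c$. Rouse's scaling, which Brownian relativity obtains by assuming free draining, and the exponent relations of that theory then follow from the equations of motion.
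\end{abstract}

\maketitle

\section*{Introduction}

Brownian relativity (BwR) describes a polymer in a liquid by Lorentz-like transformations. The squared Lorentz factor is $D_1/D_n$, the ratio between the diffusion coefficients of one unit and of a chain of $n$ units \cite{book}. Mezzasalma \cite{source} related these transformations to the covariance of Wiener's process, and recovered the size of a Gaussian chain and Rouse's relaxation time, of order $n^2$. His argument is an analogy, and it takes the free-draining value $D_n=D_1/n$ as an input. BwR also asserts that, in different concentration regimes, the exponents of size ($\nu$), diffusion coefficient ($\delta$), relaxation time ($\sigma$) and viscosity ($\varepsilon$) obey:
\be
\delta+\nu\;=\;3\nu-\sigma\;=\;-\varepsilon/2 .
\label{bwr}
\ee

Free draining is the difficult point, since beads in a liquid are coupled by Oseen's $1/r$ interaction. In a dilute solution this leads to Zimm's exponents \cite{zimm}. Rouse's exponents are expected to return when the coils overlap, through hydrodynamic screening. The blob argument \cite{degennes,rc} predicts for ideal chains a diffusion coefficient $1/(cn)$, a relaxation time $cn^2$ and a viscosity $c^2n$. The blob picture is supported by simulations \cite{ahlrichs,jain}, while the analytical treatments rely on effective-medium or other uncontrolled approximations \cite{freed,approx}. For phantom chains, which cross each other freely, the existence of screening has itself been disputed: the multiple-scattering analysis of Ref.~\cite{perico} found none (see the discussion in Ref.~\cite{ahlrichs}). Variational bounds on polymer transport are classical \cite{rp,variational}, but we know of no published one that gives the concentration laws above.

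This letter proves those laws for phantom chains with unscreened, fluctuating hydrodynamic interactions. Let $\tau_n$ be the relaxation time of the end-to-end vector and $\eta_n$ the polymer contribution to the viscosity. We show that, for every $\alpha>0$:
\be
\frac{\Gamma}{C}\;\le\;\frac{D_1}{D_n},\ \ \frac{\tau_n}{n},\ \ \frac{\eta_n}{c}\;\le\;C_\alpha\,\xi^\alpha\,\Gamma ,
\qquad \xi=\min\{\sqrt n,\,1/c\},\quad \Gamma=\frac n\xi ,
\label{main}
\ee
with constants independent of chain length, concentration and volume. The next section defines the model. The two sections after it prove the left inequalities, and the following one proves the right inequalities. Equation~(\ref{bwr}) is derived at the end. No postulate of BwR is used.

\section*{Transport Coefficients from a Random Velocity}

Take $m$ chains of $n\ge2$ beads in a periodic cube of side $L\ge8\sqrt n$ and volume $V$, with $c=mn/V\le1$. The thermal energy, the spring constant and the bare bead mobility are set to one. In equilibrium the chains are independent, the first bead of each is uniform in the cube, and the bonds are independent standard Gaussian vectors in $\mathbb R^3$. Differences of positions along a chain always mean sums of bonds. Averages are written $\la\cdot\ra$, and $\|f\|^2=\la|f|^2\ra$.

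Wave vectors lie in $(2\pi/L)\mathbb Z^3$. We write $\int_q=V^{-1}\sum_q$, and $P_q$ for the projection orthogonal to $q$. The mobility between any two beads, at $x_i$ and $x_j$, is:
\be
M_{ij}=\delta_{ij}I+\int_q g(q)\,P_q\,e^{iq\cdot(x_i-x_j)} .
\label{mob}
\ee
Here $g$ is radial, $g(0)=0$, and for some positive $g_0,g_1,q_0$:
\be
0\le g(q)\le\frac{g_1}{q^2(1+q^2)},\qquad g(q)\ge\frac{g_0}{q^2}\quad(0<|q|\le q_0).
\label{kernel}
\ee
The second term of Eq.~(\ref{mob}) is thus Oseen's tensor, regularized at the bead scale. An example is the Rotne--Prager tensor \cite{rp} for radius $a$ and solvent viscosity $\eta_s$, which has $g=\sin^2(a|q|)/(\eta_sa^2q^4)$. The symbols $\lesssim$ and $\asymp$ hide constants that depend only on $g_0,g_1,q_0$. A single bead has $D_1=M^{xx}_{ii}\asymp1$.

The motion is Kirkwood's diffusion, that is, the reversible process with Dirichlet form $\cE(f)=\la\nabla f\cdot M\nabla f\ra$. Let $X=(X_1,\dots,X_n)$ be a tagged chain with centre $\bar X$. Then $D_n$ is the long-time diffusion coefficient of $\bar X$, and $\tau_n$ is the time integral of the normalized autocorrelation of $X_n-X_1$. The viscosity is the Green--Kubo integral $\eta_n=V^{-1}\int_0^\infty\la\Sigma(0)\Sigma(t)\ra dt$, where the shear stress $\Sigma$ is the sum, over all bonds, of the product of their $x$ and $y$ components. The standard variational formulas for reversible processes \cite{kv} read:
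\be
D_n=\inf_f\cE(\bar X^x+f),\qquad
\tau_n=\sup_f\frac{\la(X_n-X_1)^xf\ra^2}{(n-1)\,\cE(f)},\qquad
\eta_n=\sup_f\frac{\la\Sigma f\ra^2}{V\,\cE(f)} ,
\label{var}
\ee
where $f$ runs over periodic functions of all the chains.

It is convenient to regard $M$ as the covariance of a random velocity, as in Ref.~\cite{donev}. Let $U(x)=\sum_qU_qe^{iq\cdot x}$ be a real centred Gaussian field with $\la U_q\otimes U_{q'}^*\ra=\delta_{qq'}g(q)P_q/V$, and let $\zeta_i$ be standard Gaussian vectors. They are independent of each other and of the chains. Define:
\be
J_q=\sum_ie^{iq\cdot x_i}P_q\nabla_i,\qquad
\p=\sum_i\zeta_i\cdot\nabla_i+\sum_qU_q\cdot J_q .
\ee
Then:
\be
\cE(f)=\|\p f\|^2=\|\nabla f\|^2+\int_qg(q)\|J_qf\|^2 .
\label{form}
\ee
The part of $\p$ that acts on a chain $Y$ is denoted by $\p_Y$. The average over $Y$ and its $\zeta$'s, at fixed $U$, is denoted by $\la\cdot\ra_Y$.

\section*{Wiener's Covariance and Sums along a Chain}

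Put $\ell_p=\min\{n,1+p^{-2}\}$, with $\ell_0=n$. Counting lattice points in dyadic shells gives, for any $a>0$:
\be
\int_{0<|q|\le a}q^{-2}\lesssim a,\qquad\int_{|q|>a}q^{-4}\lesssim\frac1a,\qquad\int_qg(q)\lesssim1 .
\label{lat}
\ee
It follows that:
\be
\int_qg(q)\,\ell_{p+q}\lesssim\sqrt{\ell_p}.
\label{conv}
\ee
Indeed, if $|p|\le n^{-1/2}$, split the sum at $|q|=2n^{-1/2}$. Otherwise split it into $|q|\le|p|/2$, $|p+q|\le|p|/2$, and the rest, where $|p+q|\ge|q|/3$. The single term $q=-p$ is $\lesssim n/(Vp^2)\le1/|p|$.

If $\Phi$ is a centred Gaussian variable and $\pi$ is a polynomial of degree at most four in variables jointly Gaussian with it, then:
\be
|\la\pi e^{i\Phi}\ra|\le4\,\|\pi\|\,e^{-\la\Phi^2\ra/4}.
\label{gauss}
\ee
This holds because the projection of $e^{i\Phi}$ on such polynomials has squared norm $e^{-v}\sum_{j\le4}v^j/j!\le16e^{-v/2}$, with $v=\la\Phi^2\ra$.

For a chain $Y$ and a lag $b\ge1$, let $\Delta_j=Y_{j+b}-Y_j$, and consider the sums:
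\be
O=\sum_{j=1}^{n-b}\pi(\Delta_j/\sqrt b)\;e^{i(p'\cdot Y_j+p''\cdot Y_{j+b})},
\ee
with $\pi$ a monomial of degree at most two. We call $p=p'+p''$ the \emph{momentum} of $O$, and $|p'|+|p''|+b^{-1/2}$ its \emph{scale}. Only $p$ has to be a lattice vector. A linear combination or integral of such sums, with a common momentum, scales $\lesssim\kappa$ and total absolute coefficient $\lesssim w$, is said to have scale $\kappa$ and \emph{weight} $w$. Any such combination satisfies:
\be
\|O\|^2\lesssim w^2n\ell_p,\quad
\|\nabla O\|^2\lesssim w^2\kappa^2n,\quad
\|J_qO\|^2\lesssim w^2\kappa^2n\ell_{p+q},\quad
\|\p O\|^2\lesssim w^2\kappa^2n\sqrt{\ell_p}.
\label{sums}
\ee
It is enough to check this for one sum. The phase difference between terms $j$ and $j+d$ has variance
$(p'^2+p''^2)\min\{d,b\}+p^2(d-b)_+\ge p^2d/2$,
so Eq.~(\ref{gauss}) gives the first bound. The second holds because each bead enters at most two terms. Differentiation shows that $J_qO$ is again such a combination, with weight $w\kappa$, momentum $p+q$ and scale $\kappa+|q|$. This gives the third bound, and Eqs.~(\ref{form}) and (\ref{conv}) give the fourth.

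Three observables of a chain $X$ will be needed, one for each formula in Eq.~(\ref{var}). With $R=\sum_j\beta_jX_j$, they are:
\be
\text{(I)}\ \ F=R^x,\ \ \beta_j=\frac1n;\qquad
\text{(II)}\ \ F=R^x\quad\text{and}\quad\text{(III)}\ \ F=\frac{R^xR^y}{\sqrt n},\ \ \beta_j=\frac{2j-n-1}{n^2}.
\ee
In cases II and III the $j$th bond enters $R$ with coefficient $j(n-j)/n^2$, so that:
\be
\la(X_n-X_1)^xF\ra\asymp n\quad\text{(II)},\qquad\la\Sigma F\ra\asymp\sqrt n\quad\text{(III)}.
\label{overlap}
\ee
In all cases $\nabla_jF=\beta_jA$. Here $A=e_x$ in cases I and II, and $A=SR/\sqrt n$ in case III, with $S=e_x\otimes e_y+e_y\otimes e_x$. Put $\rho_k=\sum_j\beta_je^{ik\cdot X_j}$ and $s_k=\|\rho_k\|^2$. Then:
\be
\p F=A\cdot\p R,\qquad\p R=\sum_j\beta_j\zeta_j+\sum_q\rho_qU_q ,
\label{dF}
\ee
and we have:
\be
s_k+\|A\rho_k\|^2\lesssim\frac{\ell_k}n,\qquad
\|A\,\p\rho_k\|^2\lesssim\frac{k^2\sqrt{\ell_k}}n,\qquad
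\|\rho_k\,\p A\|^2\lesssim\frac{\sqrt{\ell_k}}{n^2}.
\label{rho}
\ee
The first bound follows from Eq.~(\ref{gauss}) and $|\beta_j|\le1/n$. The second follows from $|\nabla\rho_k|^2\le k^2/n$, $J_q\rho_k=iP_qk\,\rho_{k+q}$ and Eq.~(\ref{conv}). For the third, $|\rho_k|\le1$ gives $\|\rho_k\rho_q\|^2\le\min\{s_k,s_q\}\lesssim\ell_{k+q}/n$, and Eqs.~(\ref{dF}) and (\ref{conv}) apply.

In particular $\cE(F)\lesssim n^{-1/2}$. Since $\la\p F\ra_X=0$, the mean of $F$ over all chains has, in case III, energy $\cE(F)/m$. Equations~(\ref{var}) and (\ref{overlap}) now give the left inequalities of Eq.~(\ref{main}) when $c\sqrt n\le1$.

\section*{Liquid's Displacement from the Surrounding Chains}

Let now $c\sqrt n>1$, which implies $m>512$. A flow deforms the chains it carries, so their shapes record how the liquid has moved. We subtract this record from $R$, and obtain a variable that long-wavelength flows hardly change.

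Let $\cK=\{0<|k|\le c/2\}$. For $k\in\cK$ take the lag $b=\lfloor\ell_k/2\rfloor$ and define:
\be
\phi_k(Y)=\frac1{2(n-b)(1-e^{-k^2b/2})}\sum_{j=1}^{n-b}P_k\Delta_j\left(e^{-ik\cdot Y_{j+b}}-e^{-ik\cdot Y_j}\right).
\ee
Set $\phi_k=0$ outside $\cK$. If $a\perp k$, the operator $a\cdot J_k$ leaves the phases unchanged and turns the $j$th summand into $a\,|e^{ik\cdot\Delta_j}-1|^2$. Functions of non-zero momentum average to zero. Hence, for $k\in\cK$ and $a\perp q$:
\be
\la(a\cdot J_q)\phi_k\ra=\delta_{qk}\,a,\qquad\la\p\phi_k\ra_Y=U_k .
\label{response}
\ee
Write the difference of exponentials as $-i(k\cdot\Delta_j)\int_0^1e^{-ik\cdot(Y_j+s\Delta_j)}ds$. The denominator in $\phi_k$ is $\asymp nk^2b$, so $\phi_k$ has weight $1/(n|k|)$, momentum $-k$ and scale $\ell_k^{-1/2}$. By Eq.~(\ref{sums}):
\be
\|\phi_k\|^2\lesssim\frac{\ell_k}{nk^2},\quad
\|\nabla\phi_k\|^2\lesssim\frac1{nk^2\ell_k},\quad
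\|J_q\phi_k\|^2\lesssim\frac{\ell_{k-q}}{nk^2\ell_k},\quad
\|\p\phi_k\|^2\lesssim\frac1{nk^2\sqrt{\ell_k}} .
\label{phi}
\ee

The trial functions will involve at most three chains at a time, in the spirit of the low-degree trial functions used for lattice gases \cite{lqsy}. Let $f_j$ be a function of $j\le3$ chains, with zero mean in each of them, and let $[f_j]$ be its mean over ordered $j$-tuples of distinct chains. In cases I and II the tagged chain is an additional fixed argument, and the tuples are taken among the others. Define the contraction $\cC f_j=\sum_Y\la\p_Yf_j\ra_Y$, where $Y$ runs over the $j$ arguments. Then:
\be
\cE\Big(\sum_j[f_j]\Big)\lesssim\sum_jm^{-j}\,\|\p f_j+\cC f_{j+1}\|^2 .
\label{hoeff}
\ee
This is Hoeffding's decomposition \cite{hoeffding}. Condition on $U$, and in cases I and II on the tagged chain and its $\zeta$'s. Let $\Pi$ project on functions with zero mean in each argument. Since $\p_Yf_j$ has zero mean in every argument except $Y$, we have $[\p f_j]=[\Pi\p f_j]+[\cC f_j]$ and $\Pi\cC f_j=\cC f_j$. The total derivative is therefore $\sum_j[\Pi(\p f_j+\cC f_{j+1})]$. In each of these means, two tuples are uncorrelated unless they contain the same chains, and Eq.~(\ref{hoeff}) follows.

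The first correction to $R$ is:
\be
R_1(X,Y)=\sum_k\rho_k(X)\,\phi_k(Y),\qquad\la\p_YR_1\ra_Y=\sum_{k\in\cK}\rho_kU_k .
\ee
Its contraction removes the wave vectors in $\cK$ from Eq.~(\ref{dF}), so that:
\be
\big\|\p F-A\cdot\la\p_YR_1\ra_Y\big\|^2\lesssim\frac1n+\int_{|q|>c/2}g(q)\frac{\ell_q}n\lesssim\frac1{cn}.
\label{zero}
\ee
The correction is itself carried by the flow. Estimating this directly would lose a factor $\log(c\sqrt n)$, which a second correction removes. For $a\perp q$:
\be
(a\cdot J_q)R_1=\sum_p\rho_{q+p}(X)\,T_{q,p}(Y)a,\qquad
T_{q,p}\,a=i(p\cdot a)\phi_p+(a\cdot J_q)\phi_{q+p},
\ee
and $T_{q,p}$ has momentum $-p$. For $a'\perp p$, put $H_{q,p}(a,a')=\la(a'\cdot J_p)T_{q,p}a\ra$. The flows obey the commutation rule:
\be
[a'\cdot J_p,\;a\cdot J_q]=\big(i(q\cdot a')a-i(p\cdot a)a'\big)\cdot J_{q+p},
\ee
where the vector in brackets is orthogonal to $q+p$. By Eq.~(\ref{response}), the mean of this commutator applied to $\phi_{q+p}$ cancels the contribution $i(p\cdot a)a'-i(q\cdot a')a$ of the first terms of $T_{q,p}$ and $T_{p,q}$. Thus:
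\be
H_{q,p}(a,a')=H_{p,q}(a',a)\qquad(q,\,p,\,q+p\in\cK).
\label{sym}
\ee

Let $\kappa$ and $\kappa_-$ be the largest and the smallest of $|q|,|p|,|q+p|$. Let $\cA$ be the set of pairs $(q,p)$ with $\kappa_->0$ and:
\be
\kappa/\kappa_-\le\Theta(\kappa),\qquad\Theta(\kappa)=\min\{c/2\kappa,\ \kappa\sqrt n\}^{1/10}.
\ee
This set is symmetric, and on it $n^{-1/2}\le\kappa_-\le\kappa\le c/2$. The second correction is:
\be
R_2(X,Y,Z)=\sum_\cA\rho_{q+p}(X)\Big\{T_{q,p}(Y)\phi_q(Z)-\tfrac12H_{q,p}\big(\phi_q(Z),\phi_p(Y)\big)\Big\}.
\ee
Both corrections are real and have zero mean in each chain. Contracting the third argument replaces the braces by $T_{q,p}U_q-\frac12H_{q,p}(U_q,\phi_p)$. Contracting the second replaces them by $\frac12H_{q,p}(\phi_q,U_p)$. By Eq.~(\ref{sym}) the $H$ terms cancel in the sum, and the two contractions add up to $\sum_\cA\rho_{q+p}T_{q,p}U_q$. The part of $\p(A\cdot R_1)$ that they leave uncancelled is:
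\be
\mathcal T=R_1\cdot\p A+A\cdot\sum_i(\zeta_i\cdot\nabla_i)R_1+\sum_{(q,p)\notin\cA}\rho_{q+p}\,A\cdot T_{q,p}U_q .
\label{res}
\ee

In the estimates below, we first fix the chain on which $\p$ acts. The momenta of the other chains then determine the summation indices, so the terms are orthogonal. In the last sum of Eq.~(\ref{res}), the indices are determined by the mode $U_q$ and by the momentum of $Y$.

By Eqs.~(\ref{rho}) and (\ref{phi}), the squared norms of the three parts of $\mathcal T$ are bounded, up to constants, by $V/n^2$ times, respectively:
\be
\int_{k\in\cK}\frac{\ell_k^{3/2}}{nk^2},\qquad
\int_{k\in\cK}\frac1{k^2},\qquad
\int_{k\in\cK}\frac1{k^2}\int_{q:\,(q,k-q)\notin\cA}g(q)\,\ell_{k-q}.
\label{three}
\ee
In the last expression $k$ stands for $q+p$ for the second term of $T_{q,p}$. For the first term it stands for $p$, with $q$ reversed.

The first two integrals are $\lesssim1$ by Eq.~(\ref{lat}). In the third, the inner sum is always $\lesssim\sqrt{\ell_k}$, so the range $|k|\le n^{-1/2}$ contributes $\lesssim1$. For larger $k$ put $y=\Theta(|k|)^{1/3}\ge1$. We claim that the inner sum is $\lesssim1/(|k|y)$. For bounded $y$ this is Eq.~(\ref{conv}). For large $y$, a pair with $|k|/y\le|q|\le|k|y$ and $|k-q|\ge|k|/y$ belongs to $\cA$, because:
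\be
\kappa/\kappa_-\le2y^2\le y^3(2y)^{-1/10}\le\Theta(\kappa).
\ee
Each of the three remaining regions contributes $\lesssim1/(|k|y)$ by Eq.~(\ref{lat}), since $|k|y\le1$ and $|k|/y\ge n^{-1/2}\ge n/V$. The third integral is therefore $\lesssim1+\sum_\kappa\Theta(\kappa)^{-1/3}$. Here and below, $\sum_\kappa$ runs over dyadic shells between $n^{-1/2}$ and $c/2$. The series decays geometrically from both ends, so:
\be
\|\mathcal T\|^2\lesssim\frac V{n^2}=\frac m{cn}.
\label{one}
\ee

On $\cA$, the matrix $T_{q,p}$ has weight $1/n$ and scale $\kappa$. In particular $|H_{q,p}|\lesssim\|J_pT_{q,p}\|\lesssim\kappa$. A summand of $A\cdot R_2$ thus consists of boundedly many products of three factors, one for each chain, with coefficients $\lesssim\kappa/\kappa_-^2$. Each factor $O$ is a component of $A\rho_{q+p}$, $T_{q,p}$, $|q|\phi_q$ or $|p|\phi_p$. By Eqs.~(\ref{sums}) and (\ref{rho}):
\be
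\|O\|^2\lesssim\frac1{n\kappa_-^2},\qquad\|\p O\|^2\lesssim\frac{\kappa^2}{n\kappa_-}.
\label{factors}
\ee
A dyadic shell contains $\lesssim V^2\kappa^6$ pairs, whence:
\be
\|\p(A\cdot R_2)\|^2\lesssim\sum_\cA\frac{\kappa^4}{n^3\kappa_-^9}\lesssim\frac{V^2}{n^3}\sum_\kappa\kappa\,\Theta(\kappa)^9\lesssim\frac{cV^2}{n^3}=\frac{m^2}{cn}.
\label{two}
\ee

In cases I and II take $f_0=F$, $f_1=-A\cdot R_1$ and $f_2=A\cdot R_2$. By Eqs.~(\ref{hoeff}), (\ref{zero}), (\ref{one}) and (\ref{two}), the energy is $\lesssim1/(cn)$. The corrections are periodic, and they do not alter Eq.~(\ref{overlap}). Equation~(\ref{var}) gives:
\be
D_n\lesssim\frac1{cn},\qquad\tau_n\gtrsim cn^2 .
\label{Dtau}
\ee

In case III no chain is tagged, and $X$ must be contracted too. Translation invariance and $k\cdot U_{-k}=0$ give $\la A\,\p\rho_k\ra_X=0$, so that:
\be
\la\p(A\rho_k)\ra_X=n^{-1/2}s_k\,SU_{-k}.
\label{contrX}
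\ee
Since $S$ is symmetric, the contraction of $A\cdot R_1$ over $X$ equals $\cC h$, where:
\be
h(X,Y)=\frac1{2\sqrt n}\sum_ks_k\;\phi_k(Y)\cdot S\phi_{-k}(X).
\ee
Here $\sum_j\beta_j=0$, which gives $s_k\lesssim nk^2$. With Eq.~(\ref{rho}) we get $s_k^2\lesssim k^2\ell_k$. By Eq.~(\ref{phi}), $\|\p h\|^2$ is then $\lesssim V/n^2$ times the first integral in Eq.~(\ref{three}). The contraction of $A\cdot R_2$ over $X$ needs no cancellation, because Eqs.~(\ref{factors}) and (\ref{contrX}) give:
\be
\big\|\la\p_X(A\cdot R_2)\ra_X\big\|^2\lesssim\sum_\cA\frac{\kappa^2}{Vn^5\kappa_-^{14}}\lesssim\frac V{n^2}\sum_\kappa\frac{\Theta(\kappa)^{14}}{(\kappa\sqrt n)^6}\lesssim\frac V{n^2}.
\ee
Take $f_0=0$, $f_1=F$, $f_2=h-A\cdot R_1$ and $f_3=A\cdot R_2$, and recall that $\cC F=0$. Equation~(\ref{hoeff}) bounds the energy by a constant times $1/(mcn)$. As $\Sigma$ is a sum of one-chain terms, it is orthogonal to $[f_2]$ and $[f_3]$. Therefore:
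\be
\eta_n\gtrsim\frac{n\cdot mcn}V=c^2n .
\label{eta}
\ee
Equations~(\ref{Dtau}) and (\ref{eta}) complete the proof of the left inequalities in Eq.~(\ref{main}).

\section*{Friction of an Extended Body in the Solution}

The opposite bounds require flows that drag a chain through the others with little dissipation. Let $\omega(x)=\sum_i(1+|x-x_i|)^{-4}$, with distances taken on the torus. For bead velocities $v=(v_i)$ define:
\be
\cR(v)=\inf_u\Big\{\int(1+\omega)\big(|\nabla u|^2+|\nabla^2u|^2\big)dx+\sum_i|v_i-u(x_i)|^2\Big\},
\ee
where $u$ is periodic, divergence-free and of zero mean. Note that $\sqrt\cR$ is a seminorm. We have:
\be
\la v\cdot\nabla f\ra^2\lesssim\la\cR(v)\ra\,\cE(f).
\label{dual}
\ee
To see this, split $u=u^<+u^>$ by a smooth Fourier cutoff that equals one near $0$ and vanishes for $|q|>q_0$. By Eq.~(\ref{kernel}) and Schwarz's inequality, $|\sum_iu^<(x_i)\cdot\nabla_if|^2\lesssim(\nabla f\cdot M\nabla f)\int|\nabla u|^2$. The field $u^>$ is the convolution of $\nabla u$ with a rapidly decaying kernel that is $O(|x|^{-2})$ at the origin. The local embedding $H^1\subset L^6$ then gives $\sum_i|u^>(x_i)|^2\lesssim\int\omega\,(|\nabla u|^2+|\nabla^2u|^2)$. The remainder $v_i-u^<(x_i)$ is handled by $M\ge I$.

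Choose $v_j=w_je_x$ in one of three ways:
\be
\text{(I)}\ \ w_j=1,\qquad\text{(II)}\ \ w_j=j-1,\qquad\text{(III)}\ \ w_j=(Y_j-Y_1)^y .
\ee
In cases I and II only the tagged chain moves, while in case III every chain $Y$ does. Integrate by parts in the first bead and in the bonds. In case I this gives $\la v\cdot\nabla(\bar X^x+f)\ra=1$. In cases II and III it turns $\la v\cdot\nabla f\ra$ into $\la(X_n-X_1)^xf\ra$ and $\la\Sigma f\ra$. By Eqs.~(\ref{var}) and (\ref{dual}), it remains to prove that, per moving chain:
\be
\la\cR(v)\ra\lesssim\xi^{C\alpha}\,n^\lambda\,\Gamma,\qquad\lambda=0,\,2,\,1\ \text{ in cases I, II, III}.
\label{goal}
\ee
From now on the implied constants may depend on $\alpha\in(0,\frac12)$, whereas the exponents $C$ are absolute. If $\xi$ is bounded, $u=0$ proves Eq.~(\ref{goal}). So let $\xi$ be large, and let $W\asymp\xi^\alpha$ be a power of two. An event is called \emph{negligible} if its probability decays faster than every power of $W$, uniformly in the other parameters. A union of $\xi^C$ such events is negligible.

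Cut the chains into consecutive blocks of $b$ beads, the last block possibly shorter. Here $b$ is a power of four with $r_0=W\sqrt b\le\xi$. Suppose that $v$ equals $w_Be_x$ on each block $B$, where $w_B$ is a constant or a centred Gaussian variable. The main step is to show that:
\be
\la\cR(v)\ra\lesssim W^C\sqrt b\,\sum_B\|w_B\|^2 .
\label{block}
\ee
This says that a block has Stokes' friction, although other strands pass through it. Fix $B$, let $x_B$ be its first bead, and let $Q_0$ be the cube of side $r_0$ centred at $x_B$. All sets below are positioned relative to $x_B$, and multiples of a cube are concentric with it.

We first need a counting estimate. Given $x_B$, the two arms that issue from it and the other chains are independent walks. Cut them into pieces $\gamma$ of $t\le n$ steps, completing the last piece of each walk by fresh steps. For $s\le2n$, an $s$-step displacement has density $\lesssim s^{-3/2}$ on the torus. Along a walk from any point, the mean number of pieces that start in a set $\Lambda$ is thus $\lesssim1+\sum_{j\ge1}\min\{1,|\Lambda|(jt)^{-3/2}\}\lesssim1+|\Lambda|^{2/3}/t$. For a uniformly placed chain it is at most $2n|\Lambda|/(tV)$. The total mean is $\lesssim N(\Lambda)$, where:
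\be
N(\Lambda)=1+\big(|\Lambda|^{2/3}+c|\Lambda|\big)/t .
\ee
Let $a_\gamma\ge0$ be a fixed function of the steps of $\gamma$, and put $z=\la e^{\theta a_\gamma}\ra-1$ with $\theta>0$. If $zN(\Lambda)$ is below a small absolute constant, then:
\be
\Big\la\exp\Big(\theta\sum_{\gamma\text{ starts in }\Lambda}a_\gamma\Big)\Big\ra\le2 .
\label{khas}
\ee
This is Khas'minskii's argument \cite{khas}. Expand the product of the factors $1+(e^{\theta a_\gamma}-1)$ along one walk, whose mean number of starts in $\Lambda$ is $N'$. By the Markov property, the terms of order $j\ge1$ add up to at most $zN'(CzN)^{j-1}$. The walk therefore contributes a factor at most $1+2zN'$, and the product over the walks gives Eq.~(\ref{khas}).

Next we show that the beads leave room for the liquid to flow back. Divide a dyadic subcube $Q$ of $Q_0$, of side $r\ge W$, into $W^3$ equal cells. A cell is \emph{free} if it contains no bead. We call $Q$ \emph{porous} if a face-connected cluster of free cells fills at least $94\%$ of it. We claim that the failure of porosity is negligible.

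Take $t=r^2/W$. Let $a_\gamma$ be the total area of the $(2r/W)$-neighbourhoods of the three coordinate projections of $\gamma$. The $\epsilon$-neighbourhood of a planar Brownian path of unit duration has mean area $O(1/\log(1/\epsilon))$ \cite{spitzer}. Embedding the walk in a Brownian path gives $\la a_\gamma\ra\lesssim t/\log W$. Also $a_\gamma\lesssim t+(\operatorname{diam}\gamma)^2$, so $a_\gamma/t$ has an exponential tail.

Fix a large power of two $K$, and divide $Q$ into $K^3$ boxes. Call a box \emph{crowded} if the pieces that start in its triple have $\sum a_\gamma\ge(r/K)^2/100$. Choose $\lceil K^2/100\rceil$ boxes, and let $\Lambda$ be the union of their triples. Since $cr\le1$, we have $N(\Lambda)\lesssim WK^{-2/3}$. For $\theta=\epsilon_0K^{2/3}r^{-2}\log W$, and $W$ large in terms of $K$, we have $z\lesssim\epsilon_0K^{2/3}/W$. Hence Eq.~(\ref{khas}) holds with a small absolute $\epsilon_0$. If all the chosen boxes are crowded, the sum in Eq.~(\ref{khas}) is at least $r^2/C$. Summing over the choices:
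\be
\Pr\{\text{at least }K^2/100\text{ boxes are crowded}\}\le2^{K^3+1}\,W^{-K^{2/3}/C}.
\label{crowd}
\ee
The shape of a piece is independent of its starting point. The mean number of pieces that meet $Q$ and have diameter $d>r/K$ is therefore $\lesssim W\la(1+d/r)^31_{d>r/K}\ra$, which is exponentially small in $W$. Exclude such pieces, and exclude the event in Eq.~(\ref{crowd}). In an uncrowded box, the occupied cells then meet at most $1\%$ of the rows in each direction.

In any cubic grid whose marked cells meet at most $1\%$ of the rows in each direction, the unmarked cells have a cluster that fills $97\%$ of the grid. Indeed, two random cells are joined by three axis-parallel segments, each lying on a uniformly random row, so they are connected with probability at least $0.97$. Apply this inside each uncrowded box. At least $96\%$ of its rows in each direction lie wholly in its cluster, so the clusters of adjacent uncrowded boxes are connected. Apply it again to the grid of boxes. The resulting cluster fills a fraction at least $0.97^2>0.94$ of $Q$. As $K$ was arbitrary, the claim follows.

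Call $B$ \emph{regular} if the following conditions hold:
\begin{itemize}
\item[(a)] $|w_B|\le W\|w_B\|$, and $B$ lies within distance $r_0/8$ of $x_B$;
\item[(b)] at most $W^3$ blocks have their first bead in $4Q_0$, and $\omega\le W$ on $2Q_0$;
\item[(c)] every dyadic subcube of $Q_0$ of side at least $W$ is porous.
\end{itemize}
Irregularity is negligible. For (a) this follows from Gaussian tails, and for (c) from the claim. The first part of (b) follows from Eq.~(\ref{khas}) with $a_\gamma=1$ and $t=b$, since $N(4Q_0)\lesssim W^2$. With $t=1$, the same equation shows that the number of beads within distance $r\ge1$ of a given point, divided by $r^3$, has a uniformly exponential tail. Summing over dyadic $r$, so has $\omega$ at that point. A union bound over unit cubes gives the second part of (b).

We now build the flow for a regular block. Let $d_B(x)$ be one plus the distance from $x$ to the beads of $B$. Let $d_O(x)$ be one plus the distance to the union of all other beads and the exterior of $\frac12Q_0$. Let $\chi$ be the function $\min\{1,(d_O/d_B-1)_+\}$, mollified over unit balls. Before mollification its gradient is at most $3/d_B$, and vanishes unless $d_B\le d_O\le2d_B$. Moreover, $\chi(x_i)$ differs from the indicator $1_B(i)$ only if $d_B,d_O\le8$ on the unit ball around $x_i$. Write $\|u\|_*^2=\int(|\nabla u|^2+|\nabla^2u|^2)$. Using (b), we obtain:
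\be
\|\chi\|_*^2+\sum_i|1_B(i)-\chi(x_i)|^2\lesssim W\,\mathcal I,\qquad
\mathcal I=\sum_{r=1,2,4,\dots}r^{-2}\,\big|\{x\in Q_0:\ d_B,d_O\le r\}\big| .
\label{chi}
\ee

The terms with $r\ge\sqrt b$ add up to $\lesssim W^3\sqrt b$. For smaller $r$, the exterior of $\frac12Q_0$ plays no role, by (a). Subdivide all blocks into groups of $r^2$ beads. The $r$-neighbourhood of a group has mean volume $\lesssim r^3$. Two such neighbourhoods overlap in a mean volume $\lesssim r^6/V$ if they belong to different chains. If they belong to one chain, with $j$ groups in between, the density bound gives $\lesssim r^3(j+1)^{-3/2}$. At most $2\min\{j+1,b/r^2\}$ pairs of the latter kind have exactly one member in $B$. Summing over pairs, the mean volume in Eq.~(\ref{chi}) is $\lesssim r^2(cb+\sqrt b)\lesssim r^2\sqrt b$. There are $O(\log\xi)$ such values of $r$, so:
\be
\la\mathcal I\,1_{\rm regular}\ra\lesssim W^3\sqrt b .
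\label{contacts}
\ee

The field $\chi e_x$ still has a divergence, $\p_x\chi$. We carry it away along a tree of cubes, as is done for John domains \cite{john}. The only tool is Bogovskii's theorem \cite{galdi}: on a rectangular box, a function in $H^1_0$ with zero integral is the divergence of a field in $H^2_0$, whose norm is at most a constant, depending on the box, times that of the function.

For each cube $Q$ in (c), of side $r$, choose a smooth bump $\psi_Q$ of unit integral, scaled to one cell of its cluster. If $Q\ne Q_0$, the clusters of $Q$ and of its parent $\hat Q$ overlap, since $0.06+8\cdot0.06<1$. They thus contain a path of at most $8W^3$ free cells of side $r/W$ that joins the two bumps. Apply Bogovskii's theorem, rescaled, to each pair of consecutive cells, and finally to the cell that supports $\psi_{\hat Q}$. Adding the results gives a field $u_Q$ that is supported in $\hat Q$, vanishes at every bead, and satisfies:
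\be
\operatorname{div}u_Q=\psi_Q-\psi_{\hat Q},\qquad\|u_Q\|_*^2\lesssim W^Cr^{-3}.
\ee

For the smallest cubes, of side $W$, take a smooth partition of unity $\vartheta_Q$ with supports in $2Q$, and put $\mu_Q=\int\vartheta_Q\,\p_x\chi$. Bogovskii's theorem gives $u'_Q\in H^2_0(2Q)$ with divergence $\vartheta_Q\p_x\chi-\mu_Q\psi_Q$, and with $\sum_Q\|u'_Q\|_{H^2}^2\lesssim W^C\|\chi\|_*^2$. By (b) and the embedding $H^2\subset L^\infty$, the squares of these fields at the beads add up to $\lesssim W^C\|\chi\|_*^2$ as well. For a larger cube, let $\mu_Q$ be the sum over its children. Then $\mu_{Q_0}=0$ and $\mu_Q^2\lesssim r^3\int_{2Q}|\nabla\chi|^2$. Define:
\be
u_B=\chi e_x-\sum_{Q\text{ smallest}}u'_Q-\sum_{Q\ne Q_0}\mu_Qu_Q .
\ee
Its divergence telescopes to zero. It is supported in $2Q_0$, and hence has zero mean. In the last sum, each of the $O(\log\xi)$ generations has bounded overlap, and so has squared norm $\lesssim W^C\|\chi\|_*^2$. Therefore:
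\be
\|u_B\|_*^2+\sum_i|1_B(i)e_x-u_B(x_i)|^2\lesssim W^C\,\mathcal I .
\label{uB}
\ee

Take $u=\sum w_Bu_B$, summed over the regular blocks. By (b), at most $W^3$ of their cubes $2Q_0$ contain a given point, and $\omega\le W$ on all of them. By (a) and Eqs.~(\ref{contacts}) and (\ref{uB}), the regular blocks obey Eq.~(\ref{block}). An irregular block is left to slip through the liquid, at a mean cost at most $b\la w_B^21_{\rm irregular}\ra\lesssim\|w_B\|^2$. This proves Eq.~(\ref{block}).

Finally, let $b_*$ be the largest admissible block length, so that $\sqrt{b_*}\ge\xi/2W$. Let $w^{(b)}$ be equal, on each block of length $b$, to the value of $w$ at its first bead. Then:
\be
w=w^{(b_*)}+\sum_{b<b_*}\big(w^{(b)}-w^{(4b)}\big).
\ee
The first term has $\|w_B\|^2\le n^\lambda$, so by Eq.~(\ref{block}) it costs $\lesssim W^Cn^{\lambda+1}/\sqrt{b_*}$ per moving chain. The other terms vanish in case I. In cases II and III they have $\|w_B\|^2\lesssim b^\lambda$ and cost $\lesssim W^Cnb^{\lambda-1/2}$, which is no larger. The triangle inequality gives Eq.~(\ref{goal}). As $\alpha$ is arbitrary, Eq.~(\ref{main}) is proved.

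\section*{Universal Scaling and Gaussian Solutions}

For overlapping coils, $n^{-1/2}\le c\le1$, Eq.~(\ref{main}) reads:
\be
\frac{c^\alpha}{cn}\lesssim D_n\lesssim\frac1{cn},\qquad
cn^2\lesssim\tau_n\lesssim c^{-\alpha}\,cn^2,\qquad
c^2n\lesssim\eta_n\lesssim c^{-\alpha}\,c^2n .
\label{semi}
\ee
These are the blob laws of a semidilute ideal solution, with the exponents of both $n$ and $c$ determined. At any fixed concentration $0<c\le1$ they give:
\be
D_n\asymp D_1/n,\qquad\tau_n\asymp n^2,\qquad\eta_n\asymp n,
\ee
with constants that now depend on $c$, and with no logarithmic correction. The free-draining order assumed in Ref.~\cite{source}, and the Rouse scaling deduced there, are thus consequences of the full hydrodynamic equations. At a general concentration, the squared Lorentz factor $n$ has to be replaced by $\Gamma\asymp\sqrt n+cn$. The relation $\tau_n\sim n\,D_1/D_n$ holds throughout, within factors $\xi^{\pm\alpha}$.

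To obtain Eq.~(\ref{bwr}), let $n\to\infty$ along any path $c=n^{-a+o(1)}$ with $a\ge0$. Define the exponents as the limits of $\log D_n$, $\log\tau_n$ and $\log(\eta_s+\eta_n)$, each divided by $\log n$. By Eq.~(\ref{main}) the limits exist, and:
\be
\varepsilon=\max\{0,\,1-2a\},\qquad\delta=-\frac{1+\varepsilon}2,\qquad\sigma=\frac{3+\varepsilon}2 .
\ee
With $\nu=\frac12$, both equalities of Eq.~(\ref{bwr}) follow for this whole family, which runs from Rouse's exponents at $a=0$ to Zimm's at $a\ge\frac12$.

The slowing down is due entirely to the dependence of $M$ on the configuration. Its blocks between different chains average to zero, so preaveraging would decouple the chains. The short-time diffusion coefficient $\cE(\bar X^x)$ does not depend on the other chains either, in agreement with the observation that screening sets in only at long times \cite{ahlrichs}. We have neither used nor derived an exponential cutoff of Oseen's tensor. Equation~(\ref{semi}) shows that the transport exponents usually ascribed to such a cutoff require neither fixed obstacles nor direct forces between chains.

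Excluded volume and entanglements lie outside the model. Within it, we do not know whether the factor $\xi^\alpha$ in Eq.~(\ref{main}) can be replaced by a constant.

\end{document}
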